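\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\tilde{H}}
\newcommand{\vv}{\,\vert\,}

\title{\bf\Large A Short Proof of the Betti Number Bound for Ternary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b(G)$ be the total reduced Betti number of the independence complex of a graph $G$. Zhang and Wu proved the conjecture of Kalai and Meshulam that $b(G)\le 1$ when no induced cycle of $G$ has length divisible by three. We give a short, self-contained proof. The mod $2$ homology of a minimal counterexample is a plane over $\F$, and every vertex determines one of the three lines of this plane. The resulting $3$-colouring produces the forbidden cycle. Kim's theorem on the homotopy type follows in one more paragraph.
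\end{abstract}

\section{Introduction}

We call a finite simple graph \textit{ternary} when none of its induced cycles has length a multiple of three. Write $f_G=\sum_A(-1)^{|A|}$, where $A$ runs over the independent sets of $G$. Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS} settled the following conjecture of Kalai and Meshulam~\cite{Ka}.

\begin{thm}\label{thm:EC}
Every ternary graph $G$ satisfies $|f_G|\le 1$.
\end{thm}

The independent sets of $G$ form a simplicial complex $I(G)$, its \textit{independence complex}. Put
\[
b(G)=\sum_{i\ge -1}\operatorname{rank}\rH_i(I(G);\Z),\qquad
\beta(G)=\sum_{i\ge -1}\dim \rH_i(I(G);\F).
\]
The term $i=-1$ matters only for the null graph, where $I(G)=\{\emptyset\}$ is regarded as the $(-1)$-sphere and $b(G)=\beta(G)=1$. The Euler--Poincar\'e formula and the universal coefficient theorem~\cite{Ha} give
\[
|f_G|\le b(G)\le\beta(G).
\]
Kalai and Meshulam also conjectured that the bound of Theorem~\ref{thm:EC} holds for $b(G)$, and Zhang and Wu~\cite{ZW} proved it. Our aim is a simpler proof of their theorem, which we obtain with $\beta$ in place of $b$.

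\begin{thm}\label{thm:main}
Every ternary graph $G$ satisfies $b(G)\le\beta(G)\le 1$.
\end{thm}

A cycle of length divisible by three has $|f_G|=2$. So it follows that these cycles are exactly the graphs that are minimal, under taking induced subgraphs, with $b(G)\ge2$.

Building on work of Gauthier~\cite{Ga}, Engstr\"om~\cite{En} described the homotopy type of $I(G)$ when all cycles of length divisible by three, induced or not, are excluded. Kim~\cite{Kim} extended this description to ternary graphs.

\begin{thm}\label{thm:kim}
The independence complex of a ternary graph is contractible or has the homotopy type of a sphere.
\end{thm}

For the companion conjectures on chromatic number, see Bonamy, Charbit and Thomass\'e~\cite{BCT} and Scott and Seymour~\cite{SS}.

We know of two earlier proofs of the bound $b(G)\le1$. One is that of~\cite{ZW}. The other, within~\cite{Kim}, combines Claim~3.3 of~\cite{ZW} with Theorem~\ref{thm:EC}, and so depends on the long argument of~\cite{CSSS}. We use none of these results, but we keep several of their ideas. From~\cite{CSSS} come the study of independent sets containing $X$ and avoiding $Y$ in a minimal counterexample, and the passage from a $3$-colouring to an induced cycle. From~\cite{ZW} come the use of the Mayer--Vietoris sequence and the comparison of degrees in Lemma~\ref{lem:class}, which is a form of the triangle-diagram induction in their Claim~3.3 and Lemma~3.5.

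The new idea is the definition of the colouring. In~\cite{CSSS,ZW} the colour classes are the components of an auxiliary graph, defined by numerical invariants of pairs of vertices. One must then prove that these components are cliques, and bound their number. We colour a vertex $v$ by a \textit{subspace}, the image of the homology of $I(G-v)$ in that of $I(G)$. In a minimal counterexample this is a line in a plane, and a plane over $\F$ has just three lines. The auxiliary graph, the transitivity argument and the bound on the number of classes (Lemma~3.2, Proposition~3.4, the first part of Lemma~3.5, and Lemma~3.7 of~\cite{ZW}) are then no longer needed. The one induction that remains is run once instead of twice.

\section{Mayer--Vietoris Sequence}

Fix a graph $G$. We write $N(v)$ for the set of neighbours of $v$, and $N[X]$ for the set of vertices that lie in $X$ or have a neighbour in $X$. We abbreviate $X\cup\{v\}$ to $X+v$, and drop braces around listed vertices.

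For disjoint $X,Y\subseteq V(G)$, let $C(X\vv Y)$ be the $\F$-vector space whose basis consists of the independent sets $A$ with $X\subseteq A$ and $A\cap Y=\emptyset$. Give $A$ the \textit{degree} $|A|$, and set
\[
\partial A=\sum_{a\in A\setminus X}(A\setminus\{a\}).
\]
This is a chain complex, and we denote its homology by $H(X\vv Y)=\bigoplus_j H_j(X\vv Y)$. If $X$ is not independent, the complex is zero. Otherwise $A\mapsto A\setminus X$ identifies it, up to a shift of degree, with the augmented chain complex of $I(G-N[X]-Y)$, so that
\begin{equation}\label{eq:dim}
\dim H(X\vv Y)=\beta(G-N[X]-Y).
\end{equation}
Since $I(G-N(v))$ is a cone with apex $v$, we have the following.

\begin{prop}\label{prop:cone}
$H(\emptyset\vv N(v))=0$ for every vertex $v$.
\end{prop}

Let $v\notin X\cup Y$. The basis elements of $C(X\vv Y)$ that avoid $v$ span the subcomplex $C(X\vv Y+v)$, and the quotient is $C(X+v\vv Y)$. Hence there is a long exact sequence
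\[
\cdots\to H_j(X\vv Y+v)\xrightarrow{\ \iota\ }H_j(X\vv Y)\xrightarrow{\ \pi\ }H_j(X+v\vv Y)\xrightarrow{\ \delta\ }H_{j-1}(X\vv Y+v)\to\cdots .
\]
This is the Mayer--Vietoris sequence for the deletion and the link of $v$; we call it the \textit{sequence of $(X\vv Y)$ at $v$}. Note that $\iota$ and $\pi$ preserve degree, while $\delta$ lowers it by one. Summing over $j$ gives an exact triangle of three spaces and three maps. The next lemma corresponds to Lemma~3.1 of~\cite{ZW}.

\begin{lem}\label{lem:tri}
In such a triangle the following hold.
\begin{enumerate}
\item[(a)] If one space is zero, the map between the other two is an isomorphism.
\item[(b)] If all three spaces have dimension at most one, any of the maps that joins two nonzero spaces is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is exactness. In (b), a map that is not an isomorphism is zero, and exactness then forces the third space to have dimension two.
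\end{proof}

\section{Proof of Main Theorem}

Throughout this section, $G$ is a graph with $\beta(G)\ge2$ whose proper induced subgraphs all have $\beta\le1$. In particular $G$ is not null. We shall find an induced cycle of $G$ whose length is divisible by three.

By~\eqref{eq:dim}, $\dim H(X\vv Y)\le1$ whenever $X\cup Y\ne\emptyset$, so Lemma~\ref{lem:tri}(b) applies to the sequences of all such pairs. Write $H=H(\emptyset\vv\emptyset)$. For every vertex $v$, the sequence
\[
H(\emptyset\vv v)\xrightarrow{\ \iota\ }H\xrightarrow{\ \pi\ }H(v\vv\emptyset)
\]
is exact. Its middle term has dimension at least two and its outer terms have dimension at most one. Therefore $\dim H=2$, the map $\iota$ is injective, and $\pi$ is surjective. Define the \textit{colour} of $v$ to be the line (one-dimensional subspace)
\[
L_v=\operatorname{im}\iota=\ker\pi\subseteq H.
\]
As $H\cong\F^2$, there are only three possible colours. Each $L_v$ lies in a single degree, and
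\begin{equation}\label{eq:one}
H(\emptyset\vv v)\cong L_v,\qquad H(v\vv\emptyset)\cong H/L_v
\end{equation}
by degree-preserving isomorphisms.

\begin{lem}\label{lem:pair}
If $u\ne v$ and $L_u=L_v$, then $H(u\vv v)=0$, and $u,v$ are not adjacent.
\end{lem}

\begin{proof}
The two composites
\[
H(\emptyset\vv v)\xrightarrow{\ \iota\ }H\xrightarrow{\ \pi\ }H(u\vv\emptyset)
\qquad\text{and}\qquad
H(\emptyset\vv v)\xrightarrow{\ \pi\ }H(u\vv v)\xrightarrow{\ \iota\ }H(u\vv\emptyset)
\]
are equal, since on chains each keeps the sets containing $u$ and discards the others. The first is zero because $L_v=L_u$. If $H(u\vv v)$ were nonzero, the second would be an isomorphism between nonzero spaces, by Lemma~\ref{lem:tri}(b). So $H(u\vv v)=0$. If $u,v$ were adjacent, we would have $C(u\vv v)=C(u\vv\emptyset)$, whose homology is nonzero.
\end{proof}

Thus the colouring is proper. Let $k$ be the largest degree with $H_k\ne0$.

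\begin{lem}\label{lem:class}
Let $L$ be a line in $H_k$, and let $S$ be the set of vertices of colour $L$. Then $H(\emptyset\vv Z)\ne0$ for every $Z\subseteq S$.
\end{lem}

\begin{proof}
Let $t$ be the least value of $|X\cup Y|$ over disjoint nonempty sets $X,Y\subseteq S$ with $H(X\vv Y)\neq0$, and let $t=\infty$ if there are no such sets. By Lemma~\ref{lem:pair}, $t\ge3$. For $Z\subseteq S$ with $0<|Z|<t$ there are degree-preserving isomorphisms
\begin{equation}\label{eq:many}
H(\emptyset\vv Z)\cong L,\qquad H(Z\vv\emptyset)\cong H/L.
\end{equation}
Indeed, for $|Z|=1$ this is~\eqref{eq:one}. If $Z=Z'+z$ with $z\notin Z'\ne\emptyset$, then $H(z\vv Z')=H(Z'\vv z)=0$. So Lemma~\ref{lem:tri}(a) gives $H(\emptyset\vv Z)\cong H(\emptyset\vv Z')$ and $H(Z\vv\emptyset)\cong H(Z'\vv\emptyset)$, and \eqref{eq:many} follows by induction. As also $H\neq0$, it remains to show that $t=\infty$.

Suppose that $t$ is finite. Choose $X,Y$ attaining it, and list $X\cup Y$ as $v_1,\dots,v_t$ with the elements of $X$ first. Put
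\[
M^i=H(v_1,\dots,v_i\vv v_{i+1},\dots,v_t)\qquad(1\le i\le t-1),
\]
and consider the maps
\[
H(\emptyset\vv v_2,\dots,v_t)\xrightarrow{\ \pi\ }M^1\xleftarrow{\ \delta\ }M^2\xleftarrow{\ \delta\ }\cdots\xleftarrow{\ \delta\ }M^{t-1}\xrightarrow{\ \iota\ }H(v_1,\dots,v_{t-1}\vv\emptyset).
\]
The map $\delta\colon M^i\to M^{i-1}$ belongs to the sequence of $(v_1,\dots,v_{i-1}\vv v_{i+1},\dots,v_t)$ at $v_i$. The homology of this pair vanishes by the minimality of $t$, so each $\delta$ is an isomorphism. One of the $M^i$ is $H(X\vv Y)$, hence all are nonzero. The two end spaces are $L$ and $H/L$ by~\eqref{eq:many}, so $\pi$ and $\iota$ are isomorphisms too, by Lemma~\ref{lem:tri}(b).

Now read the degrees from left to right. The line $L$ lies in degree $k$, and each of the $t-2$ steps against a map $\delta$ adds one. So $H/L$ is nonzero in degree $k+t-2>k$, contrary to the choice of $k$.
\end{proof}

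\begin{clm}\label{clm:ngb}
Every vertex has neighbours of both colours other than its own.
\end{clm}

\begin{proof}
By Lemma~\ref{lem:class} and Proposition~\ref{prop:cone},
\begin{equation}\label{eq:ngb}
\text{if $L$ is a line in $H_k$, then every vertex has a neighbour not coloured $L$.}
\end{equation}
Suppose that $H\ne H_k$. Then $H=H_j\oplus H_k$ for some $j<k$, and the lines $H_j$ and $H_k$ are the only colours that can occur. Take a vertex of colour $H_j$, or any vertex if there is none of that colour. As the colouring is proper, all its neighbours have colour $H_k$, contradicting~\eqref{eq:ngb}.

So $H=H_k$, and \eqref{eq:ngb} applies to all three lines. The neighbours of a vertex $v$ can use only the two colours other than $L_v$, and by~\eqref{eq:ngb} they use both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph with $\beta\ge2$ has a minimal induced subgraph $G$ with this property, and it suffices to show that $G$ is not ternary. Label the three colours by $\Z/3\Z$, and direct each edge of $G$ so that the label increases by one along it. By Claim~\ref{clm:ngb} every vertex has an out-neighbour, so there is a directed cycle. A shortest one is induced, since a chord in either direction would close a shorter directed cycle. The label increases by one at each step around the cycle, so its length is divisible by three.
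\end{proof}

\section{The Homotopy Type}

Finally we recover Theorem~\ref{thm:kim}, which shows that the bound holds with coefficients in every field. The argument is a shortened form of the last step in~\cite{Kim}.

\begin{proof}[Proof of Theorem~\ref{thm:kim}]
We use induction on $|V(G)|$. If $G$ has no edges, $I(G)$ is a simplex or the $(-1)$-sphere. So let $uv$ be an edge. By Theorem~\ref{thm:main}, Lemma~\ref{lem:tri}(b) applies to every sequence for $G$. Suppose that $H(w\vv\emptyset)$ and $H(\emptyset\vv w)$ are nonzero for both $w=u$ and $w=v$. Then
\[
H(u\vv\emptyset)\xrightarrow{\ \delta\ }H(\emptyset\vv u)\xrightarrow{\ \pi\ }H(v\vv u)=H(v\vv\emptyset)
\]
are isomorphisms, so $H(v\vv\emptyset)$ lies in lower degree than $H(u\vv\emptyset)$. Exchanging $u$ and $v$ gives a contradiction. Hence, for some vertex $w$, one of $I(G-w)$ and $I(G-N[w])$ has zero reduced mod $2$ homology, and by induction it is contractible. Now $I(G)$ is obtained from $I(G-w)$ by attaching a cone over $I(G-N[w])$. It is therefore homotopy equivalent to $I(G-w)$ if $I(G-N[w])$ is contractible, and to the suspension of $I(G-N[w])$ if $I(G-w)$ is contractible. In both cases the induction hypothesis completes the proof.
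\end{proof}

\end{document}
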